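\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathtt{(LocalLP)}}
\newcommand{\eps}{\varepsilon}

\title{Improved Approximation Algorithms for Scheduling Split Intervals via Scaled Copies of an LP Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the problem of selecting a maximum-weight set of non-conflicting jobs, where each job occupies up to $t$ intervals of a line. The best approximation ratio known for this problem has been $2t$, proved by Bar-Yehuda, Halld\'orsson, Naor, Shachnai, and Shapira in 2002. For every $t\ge2$ and fixed $\eps>0$, we give a deterministic polynomial-time algorithm with ratio $(1+\eps)(t+\frac{t}{t+1})$. For $t=2$ this lowers the ratio from $4$ to $\frac83+\eps$, and for large $t$ it nearly halves it. The result extends to unions of $t$ subtrees and to $t$-perfectly orientable graphs. As Ma does for stochastic knapsack and Markovian bandits, we first prove that a scaled copy of any solution to an LP relaxation can be realized exactly, and then approximate this copy in polynomial time. Ma builds his copy in order of time. Our problem has no such order, and we use weights that record how far each job is behind its target.
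\end{abstract}

\section{Introduction.}

Many scheduling problems involve a job that needs a resource during several separate periods, and is worthless unless it gets all of them. A video stream with breaks is one example, and a task that reserves several machines at prescribed times is another. With one period per job, dynamic programming finds the most valuable set of compatible jobs. With two periods the problem is already APX-hard. We begin with the three versions of this problem that our results improve.

\subsection{Split intervals.}

A \emph{$t$-interval} is a union of at most $t$ closed intervals of the real line. In \emph{split interval scheduling}, we are given $n$ weighted $t$-intervals, called jobs, and seek pairwise disjoint jobs of maximum total weight. Equivalently, we seek a maximum-weight independent set in a $t$-interval graph whose representation is given.

Bar-Yehuda et al.\ \cite{BHNSS06} gave a $2t$-approximation\footnote{Ratios are at least $1$ in this paper: a $\rho$-approximation earns at least $1/\rho$ of the optimum.} for this problem, in the paper that introduced the fractional local ratio technique. To our knowledge, their ratio has not been improved for any $t\ge2$. The problem contains $t$-set packing, so for large $t$ no ratio below $t/(12+\eps)$ is possible unless $\mathrm{NP}\subseteq\mathrm{BPP}$ \cite{LST25}. The question is therefore whether the factor $2$ in front of $t$ is needed. We show that it is not.

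Better ratios were known for \emph{proper} instances, where no interval properly contains another. There a job meets at most $2t$ pairwise disjoint jobs, and the local search of Berman \cite{Ber00} has ratio $t+\frac12+\eps$. In a general instance, one long interval can meet any number of disjoint jobs, and that analysis does not apply.

\subsection{Two intervals.}

The case $t=2$ has its own literature in computational biology. A local alignment of two sequences occupies an interval in each, and one looks for a heavy set of non-overlapping alignments \cite{BNR96}. A stem of an RNA molecule pairs two intervals of the same sequence, which leads to the $2$-interval pattern problem \cite{CHLRV08}. For the unrestricted versions of both problems, the best ratio we know of is the $4$ of \cite{BHNSS06}. We obtain $\frac83+\eps$.

\subsection{Subtrees and orientable graphs.}

Hermelin and Rawitz \cite{HR11} extended the ratio $2t$ to jobs that are unions of $t$ subtrees of a tree. Kammer and Tholey \cite{KT14} extended it to \emph{$t$-perfectly orientable} graphs, whose edges can be oriented so that $t$ cliques cover the out-neighbors of each vertex. If the orientation is acyclic, ratio $t$ is achievable \cite{AADK02,YB12}. Directed cycles have thus cost a factor of $2$. Our algorithm covers these classes, given the orientation, and reduces the cost of cycles to an additive term below $1$.

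\subsection{Outline of results.}

Let
\[
\rho_t=t+\frac{t}{t+1}.
\]
We prove the following for every $t\ge2$:
\begin{itemize}
\item The problems above reduce to finding an independent set in a graph with an orientation of \emph{width} at most $t$ [sect.~\ref{sec:model}].
\item The LP used in \cite{BHNSS06} has integrality gap at least $2t-1$, so it must be strengthened [sect.~\ref{sec:examples}].
\item For every solution $x$ of a stronger LP, some random independent set contains each vertex $v$ with probability exactly $x_v/\rho_t$ [sect.~\ref{sec:exist}].
\item In polynomial time, we can nearly realize these probabilities or find a constraint that $x$ violates [sect.~\ref{sec:alg}].
\item This gives a deterministic $(1+\eps)\rho_t$-approximation [sect.~\ref{sec:cut}].
\end{itemize}
Table~\ref{tab} compares our ratios with the earlier ones.

\begin{table}[ht]
\centering
\caption{Approximation ratios for weighted instances. A factor $1+\eps$ is omitted from the last column.\label{tab}}
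\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|}
\hline
Problem & Previous Result & Theorem~\ref{thm:approx}\\
\hline
$2$-intervals & $4$ \cite{BHNSS06} & $8/3$\\
$3$-intervals & $6$ \cite{BHNSS06} & $15/4$\\
$t$-intervals & $2t$ \cite{BHNSS06} & $t+t/(t+1)$\\
$t$-subtrees & $2t$ \cite{HR11} & $t+t/(t+1)$\\
$t$-perfectly orientable graphs & $2t$ \cite{KT14} & $t+t/(t+1)$\\
\hline
\end{tabular}
\end{table}

\subsection{Sketch of techniques.}

Our target, a scaled copy of an LP solution, is that of Ma \cite{Ma18} for stochastic knapsack and bandits without preemption. He requires every action to be taken with exactly a fixed fraction of its LP probability. Because no action is taken more often than that, the LP constraints bound the probability that any other action is blocked, however the actions are correlated. This leaves enough room to continue the construction. He proves first that such a scaled copy exists, and then approximates it by simulation.

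The same induction gives the scale $1/t$ for an acyclic orientation. With cycles, a vertex can be blocked by its in-neighbors as well as its out-neighbors. Every edge is then counted from both ends, which is the source of the ratio $2t$.

We also impose upper bounds on the probabilities, but argue by local optimality. Among all distributions that respect these bounds, we take the one closest to the scaled copy, and let $\theta_v$ be the amount by which $v$ falls short. No set in the support can be improved with respect to the weights $\theta$. We then count a blocker $u$ of a vertex $v$ as only a fraction of a blocker, roughly $\theta_u/(\theta_u+\theta_v)$. The two fractions on an edge add up to about $1$, so each edge is now counted about once. Local optimality shows that the fractions blocking $v$ still add up to $1$, apart from a remainder that the stronger LP controls.

For the algorithm, we maintain polynomially many independent sets and improve them by small swaps. We never solve the stronger LP. Whenever the swaps get stuck, they reveal a violated constraint, which we pass to the ellipsoid method.

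\subsection{Related work.}

Several ingredients have precedents. Saving a factor of $2$ through local optimality goes back to Hurkens and Schrijver \cite{HS89}. Assigning each vertex to its heaviest neighbor in the current solution, and swapping in vertices assigned to a common neighbor, is the device of Berman \cite{Ber00}. Molloy and Reed \cite[ch.~21]{MR02} proved that the fractional chromatic number is at most $(\Delta+\omega+1)/2$, where $\Delta$ is the maximum degree and $\omega$ the clique number. Chan and Lau \cite{CL12} obtained a similar saving for unweighted set packing by adding clique constraints to the LP. These arguments bound the \emph{whole} neighborhood of every vertex, whereas we control only out-neighborhoods. Our contribution is the way of splitting edges according to shortfalls, together with its use inside a scaled copy. Generating constraints from failed rounding attempts follows Carr et al.\ \cite{CFLP00}, and exponential potentials are standard in fractional packing and covering \cite{PST95}.

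Local search has since been improved for claw-free graphs and set packing \cite{Neu21,TW23}, and for intersections of matroids \cite{FW26,ST26}. In those systems, adding an element forces a bounded number of removals, which fails for split intervals. Chekuri and Quanrud \cite{CQ23} study submodular objectives on orientable graphs. Job interval selection is a special case of $t=2$ with ratios of $2$ or better \cite{BBFNS01,COR06}, and our theorem adds nothing for it.

\section{Fully generalized model.}\label{sec:model}

Let $G=(V,E)$ be a graph with $n$ vertices. We write $N(v)$ for the neighbors of $v$, and set $N[v]=N(v)\cup\{v\}$ and $N(T)=\bigcup_{v\in T}N(v)$. Given an orientation of the edges, $N^+(v)$ is the set of out-neighbors of $v$, and $N^+[v]=N^+(v)\cup\{v\}$. For a vector $z$ and a set $A$, let $z(A)=\sum_{v\in A}z_v$. For a real number $r$, let $r^+=\max\{r,0\}$.

An orientation has \emph{width at most $t$} if no set $N^+(v)$ contains $t+1$ pairwise non-adjacent vertices.

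\subsection{Simple reductions.}

Each problem from the introduction comes with such an orientation.
\begin{itemize}
\item If two intervals meet, the smaller of their right endpoints lies in both. So we can orient each edge of a $t$-interval graph from a job $v$ to a job that contains a right endpoint of $v$. Every out-neighbor of $v$ contains one of at most $t$ points, and the width is at most $t$.
\item Jobs with intervals on several lines, such as alignments, are handled by placing the lines end to end.
\item If two subtrees of a rooted tree meet, the top vertex of one lies in the other. The first argument applies with top vertices in place of right endpoints.
\item If $t$ cliques cover each $N^+(v)$, the width is at most $t$.
\end{itemize}

\subsection{Problem statement.}

The input is a graph $G$, an integer $t\ge2$, an orientation of width at most $t$, and rational weights $w_v\ge0$. We want an independent set of maximum weight, and denote this weight by $\OPT$. We may assume that $t\le n$ and $\OPT>0$.

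\subsection{LP relaxation.}

Call a vector $b\in\mathbb{R}_{\ge0}^V$ \emph{local} if its support lies in $N[u]$ for some vertex $u$, and $b(T)\le1$ for every independent set $T$. The indicator vector of a clique is an example. Let $\LP$ be the problem of maximizing $w\cdot x$ subject to
\begin{subequations}
\begin{align}
0\le x_v&\le1 && v\in V,\label{box}\\
x(N^+[v])&\le t && v\in V,\label{out}\\
b\cdot x&\le1 && b\text{ local}.\label{loc}
\end{align}
\end{subequations}
An independent set that contains $v$ meets $N^+[v]$ once. One that avoids $v$ meets it at most $t$ times. Hence the indicator vector of every independent set is feasible.

\subsection{Main results.}

\begin{theorem}\label{thm:exist}
For every feasible solution $x$ of $\LP$, there is a random independent set $S$ with $\Pr[v\in S]=x_v/\rho_t$ for all $v\in V$.
\end{theorem}

\begin{theorem}\label{thm:alg}
Fix $\eps$ with $1/\eps\in\{2,3,\ldots\}$. There is a deterministic polynomial-time algorithm that takes a rational vector $x$ satisfying (\ref{box}) and (\ref{out}), and returns one of the following:
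\begin{itemize}
\item a local vector $b$ with $b\cdot x>1$;
\item independent sets $S_1,\ldots,S_K$ such that each vertex $v$ lies in at least $K\big((1-\eps)x_v-\eps/n\big)/\rho_t$ of them.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:approx}
For every fixed $\eps>0$, there is a deterministic polynomial-time $(1+\eps)\rho_t$-approximation algorithm for maximum-weight independent set in graphs given with an orientation of width at most $t$. In particular, this holds for split interval scheduling with $t$-intervals.
\end{theorem}

The degree of the polynomial does not depend on $t$. Section~\ref{sec:exist} proves Theorem~\ref{thm:exist}, and Section~\ref{sec:alg} proves the other two.

\section{Proof of Theorem~\ref{thm:exist}.}\label{sec:exist}

\subsection{The acyclic case and a gap construction.}\label{sec:examples}

We first see what Ma's induction gives when the orientation is acyclic. Process each vertex after all of its out-neighbors, and suppose every earlier vertex $u$ has been selected with probability exactly $x_u/t$. By (\ref{out}) and the union bound, the probability $f_v$ that no out-neighbor of $v$ has been selected satisfies
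\[
f_v\ge1-\frac{x(N^+(v))}{t}\ge\frac{x_v}{t}.
\]
If $x_v>0$ and this event occurs, select $v$ with probability $x_v/(tf_v)$. Then $v$ is selected with probability exactly $x_v/t$, and the induction continues.

This argument does not use (\ref{loc}), but those constraints are needed once there are cycles. The LP of \cite{BHNSS06} requires that the jobs containing a given point have total value at most $1$. This implies (\ref{out}). Take disjoint intervals $R_i$, indexed by the integers modulo $2t-1$. For each $i$ create $L$ jobs, each consisting of $R_i$ and one short interval inside each of $R_{i+1},\ldots,R_{i+t-1}$. Make all the short intervals pairwise disjoint.

Any two jobs meet, so $\OPT=1$ for unit weights. Every point lies in at most $L+1$ jobs, so $x_v=1/(L+1)$ satisfies the point constraints. Its value tends to $2t-1$ as $L$ grows, and $2t-1>\rho_t$ for all $t\ge2$. A single clique constraint excludes this solution.

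\subsection{Specification of the charges.}\label{sec:charges}

Define
\[
\beta=\frac{t^2}{(t+1)^2},\qquad\gamma=1+\frac1{(t+1)^2},\qquad g(a)=\max\Big\{\frac{a}{1+a},\ 1-\frac{\beta}{a}\Big\}\quad(a>0).
\]
Then $\gamma t+\beta=\rho_t$. A blocker that is $a$ times as heavy as the vertex it blocks will be charged $g(a)$. We need three elementary facts, which Appendix~\ref{app} verifies.

\begin{lemma}\label{lem:g}
For all $a>0$ and $\Lambda\ge1$:
\begin{enumerate}
\item[(i)] $g(a)+g(1/a)\le\gamma$;
\item[(ii)] $0<g(a)\le\min\{1,a\}$;
\item[(iii)] $g(\Lambda a)\le g(a)+\Lambda-1$.
\end{enumerate}
\end{lemma}

Fix an independent set $S$, a set $U\subseteq V$, positive weights $\theta$ on $S\cup U$, and a number $\Lambda\ge1$. This section uses $\Lambda=1$, and the algorithm uses a slightly larger value. Suppose that $N[v]\cap S\ne\emptyset$ for every $v\in U$. For $v\in U$, let $h(v)$ be a vertex of $N[v]\cap S$ with the largest $\theta$, and define
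\begin{equation}\label{bdef}
b_v=\frac{\Big(\theta_v-\Lambda\,\theta\big((N[v]\cap S)\setminus\{h(v)\}\big)\Big)^+}{\Lambda\,\theta_{h(v)}}.
\end{equation}
Thus $b_v$ is what remains of $\theta_v$ after paying for all blockers except the heaviest, measured in units of the heaviest. If $v\in S$, then $h(v)=v$ and $b_v=1/\Lambda$.

\begin{lemma}\label{lem:charge}
Let $v\in U$, and put $a_u=\Lambda\theta_u/\theta_v$ for $u\in N[v]\cap S$. Then
\begin{equation}\label{charge1}
1\le\sum_{u\in N[v]\cap S}g(a_u)+\beta b_v
\end{equation}
and
\begin{equation}\label{charge2}
1\le(1+b_v)\sum_{u\in N[v]\cap S}a_u.
\end{equation}
\end{lemma}

\begin{proof}
Let $a=a_{h(v)}$, and let $\sigma$ be the sum of the other $a_u$. By (\ref{bdef}), $ab_v=(1-\sigma)^+$. So $1\le\sigma+ab_v$, which gives (\ref{charge2}). Since $a$ is the largest of the $a_u$,
\[
\sum_u\frac{a_u}{1+a_u}+\frac{ab_v}{1+a}\ge\frac{a+\sigma+ab_v}{1+a}\ge1.
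\]
Also $0\le b_v\le1/a$, and therefore
\[
\frac{ab_v}{1+a}\le\beta b_v+\frac1a\Big(\frac{a}{1+a}-\beta\Big)^+=\beta b_v+g(a)-\frac{a}{1+a}.
\]
Substitute this into the previous inequality, and use $a_u/(1+a_u)\le g(a_u)$ for $u\ne h(v)$. The result is (\ref{charge1}).
\end{proof}

The next lemma says that the remainders $b_v$ are small unless a profitable swap exists.

\begin{lemma}\label{lem:swap}
Let $u\in S$, and let $T\subseteq\{v\in U:h(v)=u,\ b_v>0\}$ be independent with $b(T)>1$. Then $T\cap S=\emptyset$ and $\theta(T)>\Lambda\,\theta(S\cap N(T))$.
\end{lemma}

\begin{proof}
We have $T\subseteq N[u]$. If $u\in T$, then $T=\{u\}$ and $b(T)=1/\Lambda\le1$, a contradiction. So every vertex of $T$ is adjacent to $u$, and $T\cap S=\emptyset$. Summing (\ref{bdef}) over $T$,
\[
\theta(T)=\Lambda\theta_u\,b(T)+\Lambda\sum_{v\in T}\theta\big((N(v)\cap S)\setminus\{u\}\big)>\Lambda\,\theta(S\cap N(T)).\qedhere
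\]
\end{proof}

\subsection{Existence of the scaled copy.}\label{sec:copy}

Let $x$ be feasible for $\LP$, and let $c=1/\rho_t$. For a distribution over independent sets $S$, write $p_v=\Pr[v\in S]$. The distributions with $p_v\le cx_v$ for all $v$ form a non-empty compact set. Choose one that minimizes $\sum_v(cx_v-p_v)^2$, and let
\[
\theta_v=cx_v-p_v,\qquad U=\{v:\theta_v>0\}.
\]
We must show that $U$ is empty. Suppose that it is not.

Let $S$ have positive probability. We claim that
\begin{equation}\label{noswap}
\theta(T)\le\theta(S\cap N(T))\qquad\text{for every independent }T\subseteq U\setminus S.
\end{equation}
Otherwise, move probability $\eta>0$ from $S$ to the independent set $(S\setminus N(T))\cup T$. Only the marginals of vertices in $T\subseteq U$ increase, so $p\le cx$ still holds for small $\eta$. The objective changes by $-2\eta\big(\theta(T)-\theta(S\cap N(T))\big)+O(\eta^2)$. This is negative for small $\eta$, which contradicts minimality.

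Applying (\ref{noswap}) to single vertices shows that $N[v]$ meets $S\cap U$ for every $v\in U$. We may therefore use Subsection~\ref{sec:charges} with the independent set $S\cap U$ and $\Lambda=1$. Fix $u\in S\cap U$, and restrict $b$ to $\{v\in U:h(v)=u\}$, setting it to zero elsewhere. By Lemma~\ref{lem:swap} and (\ref{noswap}), this vector is local. So (\ref{loc}) gives $\sum_{v\in U:h(v)=u}b_vx_v\le1$. Multiplying (\ref{charge1}) by $x_v$ and summing over $v\in U$, we get
\[
x(U)\le\sum_{v\in U}x_v\sum_{u\in N[v]\cap S\cap U}g(\theta_u/\theta_v)+\beta\,|S\cap U|.
\]
Now take expectations over $S$. Since $p_u<cx_u$ for all $u\in U$,
\begin{equation}\label{avg}
x(U)<c\Big(\sum_{v\in U}\sum_{u\in N[v]\cap U}x_ux_v\,g(\theta_u/\theta_v)+\beta\,x(U)\Big).
\end{equation}

An edge $\{u,v\}$ inside $U$ appears twice in the double sum. By Lemma~\ref{lem:g}(i), its two terms total at most $\gamma x_ux_v$, and we assign this amount to the tail of the edge. The term with $u=v$ is at most $\gamma x_v^2$, and we assign it to $v$. By (\ref{out}), the double sum is at most
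\[
\gamma\sum_{v\in U}x_v\,x(N^+[v])\le\gamma t\,x(U).
\]
Then (\ref{avg}) reads $x(U)<c(\gamma t+\beta)\,x(U)=x(U)$, which is impossible. Hence $U=\emptyset$, and Theorem~\ref{thm:exist} is proved.\qed

\section{Proof of Theorem~\ref{thm:alg}.}\label{sec:alg}

The argument above optimizes over exponentially many sets, and it needs local optimality even at vertices with tiny shortfall. The algorithm keeps only $K$ sets and uses swaps of bounded size. It also ignores vertices whose shortfall is far below the largest one, so that every swap makes measurable progress.

\subsection{Description of algorithm.}

Set
\[
\delta=\frac{\eps}{8}\le\frac1{16},\qquad\Lambda=(1+\delta)^2,\qquad c=\frac{1-\eps}{\rho_t}.
\]
For a positive integer $K$, let $H$ be the least integer with $(1+\delta^2/2)^H\ge nK$. Choose $K$ to be the least positive integer for which
\begin{equation}\label{Kdef}
\frac{H+1}{K}\le\frac{\eps}{n\rho_t}.
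\end{equation}
Since $H=O(\delta^{-2}\log(nK))$ and $t\le n$, both $K$ and $H$ are polynomial in $n$ and $1/\eps$.

The algorithm maintains independent sets $S_1,\ldots,S_K$, which start out empty. The \emph{shortfall} and the \emph{weight} of a vertex $v$ are
\[
D_v=\lfloor cKx_v\rfloor-|\{i:v\in S_i\}|,\qquad\theta_v=(1+\delta)^{D_v}.
\]
We will always have $0\le D_v\le K$. In particular, $v$ never lies in more than a fraction $cx_v$ of the sets. Repeat the following steps.
\begin{enumerate}
\item Let $M=\max_vD_v$. If $M\le H$, return $S_1,\ldots,S_K$.
\item Find $\ell\in\{M-H,\ldots,M\}$ such that the set $U=\{v:D_v\ge\ell\}$ satisfies
\begin{equation}\label{level}
\sum_{u\notin U}x_u\,\frac{\theta_u}{(1+\delta)^\ell}\le\delta\,x(U).
\end{equation}
\item Search for an index $i$ and an independent set $T\subseteq U\setminus S_i$ with
\[
|T|\le1+1/\delta\qquad\text{and}\qquad\theta(T)>\Lambda\,\theta(S_i\cap N(T)).
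\]
If they exist, replace $S_i$ by $(S_i\setminus N(T))\cup T$ and go to Step~1.
\item For each $i$, define $h^i(v)$ and $b^i_v$ for $v\in U$ as in Subsection~\ref{sec:charges}, with $S=S_i$. For $u\in S_i$, let
\[
B_{i,u}=\{v\in U:h^i(v)=u,\ b^i_v\ge\delta\}.
\]
Find $i$ and $u\in S_i$ with $\sum_{v\in B_{i,u}}b^i_vx_v>1$. Return $b^i$ restricted to $B_{i,u}$.
\end{enumerate}
In Step~2 we have $\ell\ge1$. So Step~3 only inserts vertices with positive shortfall, and $D_v\ge0$ is preserved. If Step~4 is reached, then $N[v]\cap S_i\ne\emptyset$ for all $v\in U$ and all $i$, since otherwise Step~3 could use $T=\{v\}$. The definitions in Step~4 therefore make sense.

\subsection{Analysis of algorithm.}

If the algorithm stops in Step~1, then by (\ref{Kdef}) each $v$ lies in at least
\[
cKx_v-1-H\ge K\big((1-\eps)x_v-\eps/n\big)/\rho_t
\]
sets, as required. It remains to show that Steps~2 and 4 always succeed, and that the running time is polynomial.

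\begin{lemma}
Step~2 always finds a suitable $\ell$.
\end{lemma}

\begin{proof}
For an integer $\ell$, let
\[
X_\ell=\sum_{v:D_v\ge\ell}x_v,\qquad Y_\ell=\sum_{v\in V}x_v\min\{1,(1+\delta)^{D_v-\ell}\}.
\]
Condition (\ref{level}) says that $Y_\ell-X_\ell\le\delta X_\ell$. If it fails, then $Y_\ell-X_\ell>\delta Y_\ell/(1+\delta)\ge\delta Y_\ell/2$, and so
\[
Y_{\ell-1}=X_\ell+(1+\delta)(Y_\ell-X_\ell)\ge(1+\delta^2/2)\,Y_\ell.
\]
A vertex with $D_v=M\ge1$ has $cKx_v\ge1$, so $Y_M\ge1/K$. If (\ref{level}) failed for all $H+1$ values of $\ell$, we would have $Y_{M-H-1}\ge(1+\delta^2/2)^{H+1}/K>n$. But $Y_{M-H-1}\le x(V)\le n$.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose Step~4 is reached. For all $i$ and $u\in S_i$, the restriction of $b^i$ to $B_{i,u}$ is local. Moreover, $b^i_v\le1$ for all $v\in U$.
\end{lemma}

\begin{proof}
We have $B_{i,u}\subseteq N[u]$. Suppose an independent set $T\subseteq B_{i,u}$ has $b^i(T)>1$, and take $T$ minimal under inclusion. Every $v\in T$ has $b^i_v\ge\delta$, so $|T|\le1+1/\delta$. By Lemma~\ref{lem:swap}, Step~3 could have used $i$ and $T$, a contradiction. For the last claim, either $b^i_v<\delta$, or $\{v\}$ is an independent subset of $B_{i,h^i(v)}$.
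\end{proof}

\begin{lemma}
If Step~4 is reached, then a suitable pair $i,u$ exists.
\end{lemma}

\begin{proof}
Suppose instead that
\begin{equation}\label{nocut}
\sum_{v\in B_{i,u}}b^i_vx_v\le1\qquad\text{for all }i\text{ and all }u\in S_i.
\end{equation}
For $v\in U$ and $u\in N[v]$, define the charge
\[
k(u,v)=\begin{cases}g(\Lambda\theta_u/\theta_v)&\text{if }u\in U,\\ \min\{1,\,2\Lambda\theta_u/\theta_v\}&\text{if }u\notin U.\end{cases}
\]
Fix $i$ and $v\in U$. Put $r^i_v=b^i_v$ if $h^i(v)\in U$ and $b^i_v\ge\delta$, and $r^i_v=0$ otherwise. We claim that
\begin{equation}\label{approxcharge}
1-\delta\le\sum_{u\in N[v]\cap S_i}k(u,v)+\beta r^i_v.
\end{equation}

\underline{Case 1}: $h^i(v)\in U$. Lemma~\ref{lem:g}(ii) gives $g(\Lambda\theta_u/\theta_v)\le k(u,v)$ for every $u$. Also $\beta b^i_v\le\beta r^i_v+\delta$. So (\ref{approxcharge}) follows from (\ref{charge1}).

\underline{Case 2}: $h^i(v)\notin U$. The set $U$ consists of the vertices whose weight is at least a threshold, so no vertex of $N[v]\cap S_i$ lies in $U$. By (\ref{charge2}) and $b^i_v\le1$, the numbers $2\Lambda\theta_u/\theta_v$ for $u\in N[v]\cap S_i$ sum to at least $1$. This remains true after truncating each of them at $1$, which gives (\ref{approxcharge}).

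By (\ref{nocut}), $\sum_{v\in U}r^i_vx_v\le|S_i\cap U|$. Multiply (\ref{approxcharge}) by $x_v$, sum over $v\in U$, and average over $i$. Each vertex $u$ lies in at most a fraction $cx_u$ of the sets, so
\begin{equation}\label{avg2}
(1-\delta)\,x(U)\le c\Big(\sum_{v\in U}\sum_{u\in N[v]}x_ux_v\,k(u,v)+\beta\,x(U)\Big).
\end{equation}

We split the double sum according to the tails of the edges. An edge with both ends in $U$ has $k(u,v)+k(v,u)\le\gamma+2(\Lambda-1)$, by Lemma~\ref{lem:g}(i) and (iii). An edge directed from $v\in U$ to $u\notin U$ appears once, with $k(u,v)\le1\le\gamma$. The terms with $u=v$ also have $k(v,v)\le1$. By (\ref{out}), all these terms together contribute at most
\[
\big(\gamma+2(\Lambda-1)\big)\sum_{v\in U}x_v\,x(N^+[v])\le\big(\gamma+2(\Lambda-1)\big)\,t\,x(U).
\]
The remaining edges are directed from some $u\notin U$ to some $v\in U$. For them $\theta_v\ge(1+\delta)^\ell$, so by (\ref{out}) and (\ref{level}) they contribute at most
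\[
\sum_{u\notin U}x_u\,\frac{2\Lambda\theta_u}{(1+\delta)^\ell}\,x(N^+(u))\le2\Lambda\delta\,t\,x(U).
\]

For $\delta\le\frac1{16}$ we have $2(\Lambda-1)+2\Lambda\delta\le7\delta$. Since $x(U)>0$ and $t\le\rho_t$, inequality (\ref{avg2}) yields
\[
1-\delta\le c\,(\rho_t+7\delta t)\le(1-8\delta)(1+7\delta)<1-\delta,
\]
a contradiction.
\end{proof}

\begin{lemma}
For fixed $\eps$, the algorithm runs in polynomial time.
\end{lemma}

\begin{proof}
Consider the potential
\[
\Phi=\sum_{v\in V}\sum_{j=1}^{D_v}(1+\delta)^j\le\frac{n(1+\delta)^{M+1}}{\delta}.
\]
Inserting $v$ into a set lowers $\Phi$ by $\theta_v$, and removing $u$ from a set raises it by $(1+\delta)\theta_u$. A swap in Step~3 has $\emptyset\ne T\subseteq U$, so it lowers $\Phi$ by
\[
\theta(T)-(1+\delta)\,\theta(S_i\cap N(T))>\frac{\delta}{1+\delta}\,\theta(T)\ge\delta(1+\delta)^{M-H-1}\ge\frac{\delta^2}{n(1+\delta)^{H+2}}\,\Phi.
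\]
We have $(1+\delta)^H=(nK)^{O(1/\delta)}$, so each swap removes an inverse-polynomial fraction of $\Phi$. Initially $\ln\Phi=O(K+\log(n/\delta))$, and $\Phi\ge1$ whenever Step~3 is reached. Hence there are polynomially many swaps.

Each search in Step~3 examines $Kn^{O(1/\delta)}$ candidates. The numbers $\theta_v$ and $b^i_v$ are rationals of polynomial length, because $D_v\le K$.
\end{proof}

Together, these lemmas prove Theorem~\ref{thm:alg}.\qed

\subsection{Proof of Theorem~\ref{thm:approx}.}\label{sec:cut}

We use the ellipsoid method in the following form \cite[thm.~3.2.1]{GLS88}. Let $Q\subseteq[0,1]^n$ be closed and convex. Suppose that an oracle, given a rational point, either accepts it or returns a hyperplane separating it from $Q$. For a rational $\nu>0$, in oracle-polynomial time we can find an accepted point or an ellipsoid of volume at most $\nu$ that contains $Q$.

Let $1/\eps\ge8$ be an integer. For a target $W$, let $Q_W$ be the set of feasible solutions of $\LP$ with $w\cdot x\ge W$. Given $x$, our oracle checks (\ref{box}), (\ref{out}), and $w\cdot x\ge W$, and returns a violated inequality if there is one. Otherwise it runs the algorithm of Theorem~\ref{thm:alg}. If that algorithm returns a local vector $b$, the oracle returns the corresponding constraint (\ref{loc}). If it returns $S_1,\ldots,S_K$, the oracle accepts. Every vertex is itself an independent set, so $w(V)/n\le\OPT$. Hence the average weight of the $S_i$ is at least
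\begin{equation}\label{value}
\frac{(1-\eps)\,w\cdot x-\eps\,w(V)/n}{\rho_t}\ge\frac{(1-\eps)W-\eps\,\OPT}{\rho_t}.
\end{equation}

Run the ellipsoid method with $\nu=\eps^n/(2\,n!)$ for each target $W=(1-\eps)^jw(V)$, where $1\le j\le\lceil\eps^{-1}\ln n\rceil+1$. Output the heaviest independent set found.

Since $w(V)/n\le\OPT\le w(V)$, one of the targets satisfies $(1-\eps)^2\OPT\le W\le(1-\eps)\OPT$. Let $x^*$ be the indicator vector of an optimal set. For this target, $Q_W$ contains the simplex
\[
\{(1-\eps)x^*+\eps z:\ z\ge0,\ z(V)\le1\},
\]
because each of its points is a convex combination of indicator vectors of independent sets and has weight at least $(1-\eps)\OPT$. The simplex has volume $\eps^n/n!>\nu$, so this run ends with an accepted point. By (\ref{value}), the output has weight at least
\[
\frac{(1-\eps)^3-\eps}{\rho_t}\,\OPT\ge\frac{1-4\eps}{\rho_t}\,\OPT.
\]
Rescaling $\eps$ completes the proof.\qed

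\section{Conclusion and open questions.}

We have lowered the approximation ratio for split interval scheduling from $2t$ to $(1+\eps)(t+\frac{t}{t+1})$, by realizing a scaled copy of a solution to a locally strengthened LP. We do not claim that this ratio is optimal. For large $t$ it is a factor of about $12$ above the hardness bound of \cite{LST25}, and we have no matching lower bound on the integrality gap of $\LP$. A leading coefficient below $1$ for all orientations of width $t$ would also improve on the ratio $t$ of \cite{AADK02,YB12} for acyclic ones. A nearer goal is to reduce the additive term to $\frac12$, which would match Berman's guarantee for proper instances. It would also be interesting to extend the method to jobs that use only part of the capacity of the resource.

\appendix

\section{Proof of Lemma~\ref{lem:g}.}\label{app}

(i) Each of $g(a)$ and $g(1/a)$ equals one of the two expressions in the definition of $g$. If both equal the first, their sum is $1\le\gamma$. If both equal the second, their sum is
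\[
2-\beta(a+1/a)\le2-2\beta=\gamma-\frac{t(t-2)}{(t+1)^2}\le\gamma,
\]
because $t\ge2$. In the remaining case, we may assume by symmetry that the sum is $1-\frac{\beta}{a}+\frac1{1+a}$. The Cauchy--Schwarz inequality gives
\[
\frac{\beta}{a}+\frac1{(t+1)^2}\ge\frac{\big(\frac{t}{t+1}+\frac1{t+1}\big)^2}{a+1}=\frac1{1+a},
\]
so the sum is again at most $\gamma$.

(ii) The first expression is positive and at most $\min\{1,a\}$. The second is at most $1$. It is also at most $a$, since $a+\beta/a\ge2\sqrt\beta\ge\frac43$.

(iii) If $g(\Lambda a)$ equals the first expression, then $g(\Lambda a)\le\Lambda\frac{a}{1+a}\le g(a)+\Lambda-1$. If it equals the second, then $\beta/(\Lambda a)<1$ because $g$ is positive. Hence
\[
g(\Lambda a)=1-\frac\beta a+(\Lambda-1)\frac{\beta}{\Lambda a}\le g(a)+\Lambda-1.
\]
This completes the proof.\qed

\end{document}
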